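\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[A Green--Lazarsfeld theorem in higher rank]{A Green--Lazarsfeld theorem for higher rank Clifford indices}
\author{Claude}
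\date{Autonomous unpublished manuscript}
\keywords{Clifford index, K3 surface, Mercat's conjecture, Brill--Noether function}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ on an arbitrary projective K3 surface $X$. For every $r$, we compute the smallest Clifford index of $C$ in ranks at most $r$ from the Picard lattice of $X$. For $r\geq 2$ it is attained by the restriction of a vector bundle on $X$. This extends the theorem of Green and Lazarsfeld, where $r=1$, and that of Feyzbakhsh and Li, where $\Pic(X)=\Z C$ and $g\geq r^2$. When $\Pic(X)=\Z C$, the minimum over all ranks is given by Pell's equation. In that case we also find the optimal bound on the number of sections of a semistable bundle, for all slopes in $[0,2g-2]$ outside an explicit set of measure $O(g^\epsilon)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq4$. To a vector bundle $E$ of rank $r$ and slope $\mu(E)$ on $C$ one attaches the number
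\[\Cliff(E)=\mu(E)+2-\tfrac2r\,h^0(C,E).\]
Following Lange and Newstead \cite{LN}, the \emph{rank $r$ Clifford index} $\Cliff_r(C)$ is the least value of $\Cliff(E)$ among semistable bundles of rank $r$ with $\mu(E)\leq g-1$ and $h^0(E)\geq 2r$. Thus $\Cliff_1(C)$ is the classical Clifford index $\Cliff(C)$. If $\Cliff(C)\leq1$, then $\Cliff_r(C)=\Cliff(C)$ for all $r$ \cite[Proposition 2.6]{LN}, so we leave this case aside.

Suppose that $C$ lies on a K3 surface $X$, and let $H$ be its class. We call a Mukai vector $v=(\rho,D,s)\in\Z\oplus\Pic(X)\oplus\Z$ \emph{admissible} if
\[D^2-2\rho s\geq-2,\qquad 0<H.D<\rho H^2,\qquad s\geq\rho,\qquad s+\rho(g-1)-H.D\geq\rho .\]
For a bundle $F$ of class $v$, the last two conditions say that $\chi(F)$ and $\chi(F^\vee(H))$ are at least $2\rho$. Put
\[\Cliff(v)=\frac{H.D-2s}{\rho},\qquad \lambda_r(X,H)=\min\{\Cliff(v)\colon v\text{ admissible},\ \rho\leq r\},\]
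with $\min\emptyset=+\infty$. Our main theorem has no hypothesis on $\Pic(X)$ and no relation between $r$ and $g$.

\begin{Thm}\label{main}
Let $X$ be a projective K3 surface, and let $C\subset X$ be a smooth irreducible curve of genus $g$ and class $H$ with $\Cliff(C)\geq2$. Then for every $r\geq1$,
\begin{equation}\label{eq:main}
\min_{1\leq k\leq r}\Cliff_k(C)=\min\left\{\fl{\frac{g-1}2},\ \lambda_r(X,H)\right\}.
\end{equation}
For $r\geq2$ both sides equal $\lambda_r(X,H)$, and the minimum on the left is attained by the restriction to $C$ of a vector bundle on $X$.
\end{Thm}

In particular the left side of \eqref{eq:main} does not depend on the smooth curve $C\in|H|$. The proof also gives $\Cliff_r(C)=\lambda_r(X,H)$ whenever $r\geq2$ is a multiple of the rank of a vector attaining $\lambda_r(X,H)$.

The case $r=1$ is the theorem of Green and Lazarsfeld \cite{GL}. Feyzbakhsh and Li \cite[Theorem 1.1]{FL} proved that
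\begin{equation}\label{eq:FL}
\Cliff_r(C)=\frac2r\left(g-1-\fl{\frac gr}\right)\qquad\text{if } g\geq r^2\geq4,
\end{equation}
provided that $\Pic(X)=\Z H$ or, more generally, that $H^2$ divides every $H.D$. The case $r=2$ of \eqref{eq:FL} is due to Bakker and Farkas \cite{BF}, and the bundles attaining it were constructed in \cite{Fe22}. In Remark \ref{rem:FL} we derive \eqref{eq:FL} from Theorem \ref{main} for $\Pic(X)=\Z H$.

Feyzbakhsh and Li expected $\Cliff_r(C)$ to be computed by a restricted bundle without their assumption on the Picard group. For a single rank this fails, even if $g\geq r^2$: Proposition \ref{prop:counter} gives curves of arbitrarily large genus whose $\Cliff_3$ is computed by no bundle coming from $X$. This is the reason for the minimum over $k$ in \eqref{eq:main}. We do not determine those individual indices which exceed this minimum.

Mercat's conjecture \cite{Me}, in the form given in \cite{LN}, predicts that $\Cliff_r(C)=\Cliff(C)$ for all $r$. Curves on K3 surfaces have supplied many counterexamples, see \cite{FO,Fe22,FL}. Theorem \ref{main} decides the conjecture for any such curve in terms of the lattice. Here are two consequences.

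\begin{Cor}\label{cor:mercat}
For every smooth irreducible curve $C$ of genus $g\geq4$ on a projective K3 surface and every $r\geq1$,
\[\Cliff_r(C)\geq\min\left\{\Cliff(C),\ \sqrt{3(g-1)}-2\right\}.\]
Hence Mercat's conjecture holds for $C$ if $\Cliff(C)\leq\sqrt{3(g-1)}-2$. For infinitely many $g$ there are such curves with $\Cliff_2(C)=\sqrt{3(g-1)}-2<\Cliff(C)$.
\end{Cor}

\begin{Cor}\label{cor:pell}
Assume $\Pic(X)=\Z H$ and $g\geq5$. Let $(r_0,k_0)$ be the smallest positive solution of $r_0^2-(g-1)k_0^2=1$, or $(\sqrt{g-1},1)$ if $g-1$ is a square. If $g\neq6,8$, then
\[\Cliff_r(C)\geq (2g-2)\frac{k_0}{r_0}-2\qquad\text{for all }r\geq1,\]
with equality when $r_0$ divides $r$. Mercat's conjecture holds for $C$ in all ranks if and only if $g\in\{5,6,8,10\}$.
\end{Cor}

For example, the smallest Clifford index is $\Cliff_5(C)=14/5$ in genus $7$ and $\Cliff_{19}(C)=82/19$ in genus $11$.

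The other half of \cite[Theorem 1.1]{FL} says that, for $\Pic(X)=\Z H$, a semistable bundle $E$ of slope $\mu\leq g-1$ satisfies
\[\frac{h^0(E)}{\rk E}<1+\frac{\mu^2}{4(g-1)}+\frac{\mu^2}{4(g-1)^2}+\frac1g .\]
We show that for most slopes the last two terms can be deleted, and that what remains is optimal. As in \cite{FN}, the \emph{Brill--Noether function} $\Phi_C$ is the smallest upper semicontinuous function on $\mathbb R$ such that $h^0(E)\leq\Phi_C(\mu(E))\rk E$ for all semistable $E$. Let $\Sigma_g$ be the union of the intervals
\[\left\{\mu\colon\Big|\mu-(2g-2)\frac c\rho\Big|\leq\frac{10}{c^2}\right\},\qquad c,\rho\in\Z,\quad 0<c<\rho,\quad \rho\mid(g-1)c^2+1,\]
and of their images under $\mu\mapsto2g-2-\mu$.

\begin{Thm}\label{thm:BN}
Assume $\Pic(X)=\Z H$, and let $C\in|H|$ be smooth of genus $g$. Then
\[\Phi_C(\mu)=1+\frac{\mu^2}{4(g-1)}\qquad\text{for all }\mu\in[0,2g-2]\setminus\Sigma_g .\]
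If such a $\mu$ is rational, the value is attained by a semistable bundle of slope $\mu$. For each $\epsilon>0$, the set $\Sigma_g$ has Lebesgue measure $O(g^\epsilon)$.
\end{Thm}

This is a statement about large genus, and we do not compute $\Phi_C$ on $\Sigma_g$. The closest earlier results concern degrees divisible by $2g-2$, with $g$ large compared with the denominator of $\mu/(2g-2)$; see \cite[Section 3]{FL} and \cite{FeHK}.

\subsection{Approach}
As in Lazarsfeld's proof of the Brill--Noether theorem \cite{La}, we study the cone $N$ of the evaluation map $H^0(E)\otimes\cO_X\to E$, and use its endomorphisms to cut it into pieces whose Mukai vectors have square at least $-2$. Working in a tilt of the category of coherent sheaves, and bounding $h^0(E)$ by the classes of the pieces, are ideas of Bayer \cite{Ba}, Feyzbakhsh \cite{Fe20} and Feyzbakhsh--Li \cite{FL}.

Those papers control the pieces by locating walls, and this is where they need a hypothesis on the Picard group. We locate no walls. Instead we replace $E$ by a bundle with no subbundle having more sections per unit rank, and with the dual property for quotients. This bounds all subobjects of $N$ on any K3 surface. We then let each piece be semistable for its own stability condition, so that the bounds pass to every piece (Proposition \ref{prop:dec}). Pieces of rank larger than $r$ are dealt with by a computation in the Mukai lattice.

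\section{Preliminaries: Mukai vectors, the tilted heart}

Throughout, $X$ is a complex projective K3 surface and $\iota\colon C\hookrightarrow X$ is a smooth irreducible curve of genus $g\geq 4$ and class $H$. We write
\[n=g-1 .\]
Thus $H$ is nef and $H^2=2n$. The Mukai vector of $M\in D^b(X)$ is $v(M)=(\rho,D,s)=(\rk M,\,c_1(M),\,\ch_2(M)+\rk M)$, so that $\chi(M)=\rho+s$. The Mukai pairing is $\langle v,v'\rangle=D.D'-\rho s'-\rho's$. We put $c(v)=H.D/H^2$, which need not be an integer. By the Hodge index theorem,
\begin{equation}\label{eq:hodge}
v^2\geq-2\quad\Longrightarrow\quad\rho s\leq \tfrac12D^2+1\leq n\,c(v)^2+1 .
\end{equation}
If $M$ lies in the heart of a bounded t-structure and $\End(M)=\C$, then Serre duality gives $v(M)^2=\dim\Ext^1(M,M)-2\geq-2$.

The slope of a torsion-free sheaf on $X$ is $\mu_H=c/\rho$. Every torsion-free sheaf has a filtration whose factors are torsion-free and $\mu_H$-stable with non-increasing slopes. These factors have only scalar endomorphisms.

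\begin{Thm}[Mukai, Kuleshov, Yoshioka; see {\cite[Chapter 10, Theorem 2.7]{Hu}}]\label{thm:exist}
If $\rho>0$ and $v^2\geq-2$, there is a torsion-free $\mu_H$-semistable sheaf with Mukai vector $v$.
\end{Thm}

The reference assumes that $H$ is ample. In general, fix an ample class $H_0$ and apply it to $H+\epsilon H_0$ for a small rational $\epsilon>0$. Since $H^2>0$, only finitely many of the walls for $v$ in the sense of \cite[Section 4.C]{HL} meet the segment from $H$ to $H+H_0$. So the sheaf obtained is $\mu_H$-semistable.

Keep the ample class $H_0$, and call $H_0.c_1(M)$ the \emph{degree} of $M$. Let $\cA\subset D^b(X)$ consist of the complexes $M$ with cohomology only in degrees $-1$ and $0$ such that $\cH^{-1}(M)$ is torsion-free with no subsheaf of positive degree, and every non-zero torsion-free quotient of $\cH^0(M)$ has positive degree. This is the heart of a bounded t-structure \cite[Section 6]{Br}. It contains $\cO_X[1]$ and all torsion sheaves, and its objects have non-negative degree. Subobjects and quotients of its objects are taken in $\cA$. The rank of a subobject of $M$ is at least $-\rk\cH^{-1}(M)$.

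For $\alpha\geq1$ put
\[\varphi_\alpha(\rho,D,s)=s-\alpha\rho .\]
We say that $M\in\cA$ is \emph{$\alpha$-semistable} if $\varphi_\alpha(M)=0$ and $\varphi_\alpha\leq0$ on all subobjects of $M$.

\begin{Lem}\label{lem:heart}
Let $0\neq M\in\cA$ and $\alpha\geq1$.
\begin{enumerate}
\item[(a)] If $M$ has degree zero, then $\varphi_\alpha(M)\geq0$. Equality forces $\alpha=1$ and $M\cong\cO_X[1]^{\oplus k}$. In particular, $\cO_X[1]$ has no proper non-zero subobject.
\item[(b)] If $\End(M)=\C$ and $\varphi_\alpha(M)=0$, then $c(M)\geq0$. If moreover $\rk M\neq0$ and $M\not\cong\cO_X[1]$, then $c(M)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The sheaf $\cH^0(M)$ has finite length, and contributes this length to $\varphi_\alpha(M)$. The sheaf $\cH^{-1}(M)$ is filtered by torsion-free $\mu_{H_0}$-stable sheaves $F$ of degree zero. For these $D^2\leq0$, so $\rho s\leq1$ and $\varphi_\alpha(F[1])=\alpha\rho-s\geq0$. Equality means $\alpha=\rho=s=1$ and $D=0$, that is, $F\cong\cO_X$. Finally $\Ext^1(\cO_X,\cO_X)=0$.

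(b) We have $D^2\geq2\alpha\rho^2-2\geq-2$ and $H_0.D\geq0$. By Riemann--Roch $D$ is effective or zero, so $c(M)\geq0$. If $\rho\neq0$, then $D^2\geq0$. In that case $c(M)=0$ implies $D=0$, and (a) applies.
\end{proof}

By (a), for each $M\in\cA$ the natural map $\Hom(\cO_X[1],M)\otimes\cO_X[1]\to M$ is injective, and $M\to\Hom(M,\cO_X[1])^\vee\otimes\cO_X[1]$ is surjective. The cokernel of the first map receives no non-zero map from $\cO_X[1]$.

\begin{Lem}\label{lem:filt}
Let $M\in\cA$, and let $a,b\geq1$ be rational. Assume that $\varphi_a\leq0$ on the subobjects of $M$, that $\varphi_b\geq0$ on its quotients, and that $\varphi_\alpha$ is bounded above on its subobjects for each $\alpha$ between $a$ and $b$. Then $M$ has a finite filtration whose factors $M_i$ satisfy $\End(M_i)=\C$ and $\varphi_{\alpha_i}(M_i)=0$ for some $\alpha_i$ between $a$ and $b$.
\end{Lem}

\begin{proof}
First let $M$ be $\alpha$-semistable. We find such a filtration with all $\alpha_i=\alpha$, by induction on the degree. A subobject with $\varphi_\alpha=0$ and the corresponding quotient are again $\alpha$-semistable. We may assume $\Hom(\cO_X[1],M)=0$: this is automatic for $\alpha>1$, and for $\alpha=1$ we pass to the cokernel just mentioned. If $M\neq0$ and $\End(M)\neq\C$, choose an endomorphism with non-zero kernel and non-zero image. The image is both a subobject and a quotient of $M$, so $\varphi_\alpha$ vanishes on the image and on the kernel. Both have positive degree by Lemma \ref{lem:heart}(a), and the induction applies to them.

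In general we use induction on $|\rho|$, where $v(M)=(\rho,D,s)$. We have $b\rho\leq s\leq a\rho$. If $\rho=0$, then $M$ is $a$-semistable. Otherwise $\alpha=s/\rho$ lies between $a$ and $b$. Choose $M'\subset M$ maximizing $\varphi_\alpha$, and put $M''=M/M'$. If $\varphi_\alpha(M')=0$, then $M$ is $\alpha$-semistable. Suppose $\varphi_\alpha(M')>0$. By maximality, $M'$ satisfies the hypotheses for the pair $(a,\alpha)$, and $M''$ satisfies them for $(\alpha,b)$. Moreover
\[(a-\alpha)\rk M'=\varphi_\alpha(M')-\varphi_a(M')>0,\qquad(\alpha-b)\rk M''=\varphi_b(M'')-\varphi_\alpha(M'')>0 .\]
So $\rk M'$ and $\rk M''$ are non-zero and have the same sign. Both are therefore smaller than $\rho$ in absolute value.
\end{proof}

\section{Global sections and Mukai vectors}

For a vector bundle $E$ on $C$ we write
\[y(E)=\frac{h^0(E)}{\rk E}-1,\qquad y'(E)=\frac{h^1(E)}{\rk E}-1 .\]
Serre duality exchanges these two numbers. By Riemann--Roch,
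\begin{equation}\label{eq:yy}
\mu(E)=n+y(E)-y'(E),\qquad\Cliff(E)=n-y(E)-y'(E).
\end{equation}

\subsection{The cone of the evaluation map}

\begin{Def}
A vector bundle $E$ on $C$ is \emph{extremal} if $y(E')\leq y(E)$ for every non-zero subbundle $E'$, and $y'(E'')\leq y'(E)$ for every non-zero quotient bundle $E''$.
\end{Def}

\begin{Lem}\label{lem:extremal}
For every semistable $E$ there is an extremal semistable bundle $\tilde E$ with $\rk\tilde E\leq\rk E$, $y(\tilde E)\geq y(E)$ and $y'(\tilde E)\geq y'(E)$.
\end{Lem}

\begin{proof}
Suppose $y(E')>y(E)$ for a subbundle $E'$. Then some Harder--Narasimhan factor $G$ of $E'$ has $y(G)>y(E)$. As $\mu(G)\leq\mu(E)$, we get $y'(G)>y'(E)$ from \eqref{eq:yy}. Since $\rk G<\rk E$, we conclude by induction on the rank. The case of a quotient is Serre dual to this one.
\end{proof}

For a bundle $E$ on $C$, let $N$ be the cone of the evaluation map $H^0(E)\otimes\cO_X\to\iota_*E$. There is an exact sequence in $\cA$
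\begin{equation}\label{eq:N}
0\to\iota_*E\to N\to H^0(E)\otimes\cO_X[1]\to0,
\end{equation}
and $v(N)=(-h^0(E),(\rk E)H,-h^1(E))$.

\begin{Lem}\label{lem:sub}
Let $E$ be extremal of rank $r$, with $y=y(E)$ and $y'=y'(E)$. Let $M\subset N$ be a subobject and $S=M\cap\iota_*E$. There is an integer $0\leq r'\leq r$ such that for all $1\leq\alpha\leq y'$,
\[\varphi_\alpha(S)\leq(y-\alpha)r',\qquad\varphi_\alpha(M)\leq(\alpha y-1)r' .\]
\end{Lem}

\begin{proof}
Let $\tilde S\subset\iota_*E$ be the preimage of $\Hom(\cO_X[1],\iota_*E/S)\otimes\cO_X[1]$. As $\varphi_\alpha(\cO_X[1])=\alpha-1$, we have $\varphi_\alpha(S)\leq\varphi_\alpha(\tilde S)$. The object $\tilde S$ is a sheaf, say of rank $\rho$. The kernel of the sheaf map $\tilde S\to\iota_*E$ is $\cH^{-1}(\iota_*E/\tilde S)$. It is torsion-free, and it has no sections by the choice of $\tilde S$. Let $\iota_*E'$ be the image of this map, and let $r'=\rk E'$. Then
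\[h^0(\tilde S)\leq h^0(E')\leq(1+y)r' .\]
The torsion subsheaf of $\tilde S$ maps isomorphically onto $\iota_*T$ for a subsheaf $T\subset E'$, say of rank $t$. At the generic point of $C$, the sheaf $E'/T$ is a quotient of a free module of rank $\rho$, so $r'\leq t+\rho$. The map $H^1(T)\to H^1(E)$ factors through $H^1(\tilde S)$, hence
\[h^1(\tilde S)\geq h^1(E)-h^1(E/T)\geq(1+y')t .\]
Also $H^2(\tilde S)=\Hom(\tilde S,\cO_X)^\vee=0$. Therefore
\[\varphi_\alpha(\tilde S)=\chi(\tilde S)-(1+\alpha)\rho\leq(1+y)r'-(1+\alpha)(t+\rho)\leq(y-\alpha)r' .\]
By \eqref{eq:N}, we have $M/S=V\otimes\cO_X[1]$ for a subspace $V\subset H^0(E)$, and the evaluation map of $V$ factors through $S$. So $V\subset H^0(E')$, and
\[\varphi_\alpha(M)\leq(y-\alpha)r'+(\alpha-1)(1+y)r'=(\alpha y-1)r' .\qedhere\]
\end{proof}

All our upper bounds on sections come from the next proposition.

\begin{Prop}\label{prop:dec}
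Let $E$ be extremal of rank $r$, and assume that $y=y(E)$ and $y'=y'(E)$ are positive with $yy'>1$. Then there are finitely many Mukai vectors $v_i=(p_i,D_i,q_i)$ with $v_i^2\geq-2$ such that $p_i$, $q_i$ and $c_i=c(v_i)$ are positive,
\begin{equation}\label{eq:ratio}
p_i\leq yq_i,\qquad q_i\leq y'p_i\qquad\text{for all }i,
\end{equation}
and
\begin{equation}\label{eq:sums}
\sum p_i\geq(1+y)r,\qquad\sum q_i\geq(1+y')r,\qquad\sum c_i\leq r .
\end{equation}
\end{Prop}

\begin{proof}
The statement is symmetric under Serre duality and $p_i\leftrightarrow q_i$. So we assume $y\leq y'$, and then $y'>1$. By Lemma \ref{lem:sub}, for $1\leq\alpha\leq y'$ the function $\varphi_\alpha$ is bounded above on the subobjects of any subquotient of $N$. Since $\varphi_{y'}(N)=(yy'-1)r$, the same lemma shows that $\varphi_{y'}\geq0$ on all quotients of $N$.

\smallskip
\textbf{Step 1.} We choose $M\subset N$ and a rational $a\in(1,y']$ with $a\geq1/y$ such that $\varphi_a\leq0$ on the subobjects of $N/M$.

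If $y<1$, take $M=0$ and $a=1/y$, using Lemma \ref{lem:sub}. If $y\geq1$, let $M$ have the smallest rank among the subobjects of $N$ maximizing $\varphi_1$. A subobject of $N/M$ then has either $\varphi_1\leq-1$, or $\varphi_1=0$ and non-negative rank. The ranks of these subobjects are bounded below, and $\varphi_a=\varphi_1-(a-1)\rk$. So any $a>1$ close enough to $1$ will do.

In both cases write $v(M)=(-p,D,-q)$.

\smallskip
\textbf{Step 2.} We decompose $N/M$.

Apply Lemma \ref{lem:filt} to $N/M$ and the pair $(a,y')$. The factors have classes $(-p_i,D_i,-q_i)$ with $q_i=\alpha_ip_i$ and $a\leq\alpha_i\leq y'$. Keep those with $p_i>0$, and put $v_i=(p_i,D_i,q_i)$. These vectors satisfy \eqref{eq:ratio}. They have $c_i>0$ by Lemma \ref{lem:heart}(b), because $\alpha_i>1$. The discarded factors have $p_i,q_i\leq0$ and $c_i\geq0$. So the vectors kept satisfy
\[\sum p_i\geq h^0(E)-p,\qquad\sum q_i\geq h^1(E)-q,\qquad\sum c_i\leq r-c(M).\]
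If $y<1$, this finishes the proof.

\smallskip
\textbf{Step 3.} We decompose $M$ when $y\geq1$.

Let $k=\dim\Hom(M,\cO_X[1])=h^1(M)$, and let $A$ be the kernel of the natural surjection $M\to\cO_X[1]^{\oplus k}$. As $M$ and $\cO_X[1]$ lie in $\cA$, Serre duality gives $H^j(X,M)=0$ for $|j|\geq2$. Also $H^{-1}(X,M)\subset\Hom(\cO_X[1],N)=0$. Hence $k\geq-\chi(M)=p+q$, and
\[v(A)=(k-p,\,D,\,k-q)\qquad\text{with }k-p\geq q,\quad k-q\geq p .\]
Every map $M\to\cO_X[1]$ vanishes on $A$, so $A\subset\iota_*E$ by \eqref{eq:N}. By Lemma \ref{lem:sub}, $\varphi_y\leq0$ on the subobjects of $A$. Since $\varphi_1(A)=\varphi_1(M)$ is maximal, $\varphi_1\geq0$ on the quotients of $A$.

Apply Lemma \ref{lem:filt} to $A$ and the pair $(y,1)$. The factors have classes $(q_i,D_i,p_i)$ with $p_i=\alpha_iq_i$ and $1\leq\alpha_i\leq y$. Keep those with $q_i>0$, and put $v_i=(p_i,D_i,q_i)$. As in Step 2, they satisfy \eqref{eq:ratio} and $c_i>0$, and
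\[\sum p_i\geq p,\qquad\sum q_i\geq q,\qquad\sum c_i\leq c(M).\]
The two collections together satisfy \eqref{eq:sums}. Each $v_i$ has the same square as the class of the corresponding factor, so $v_i^2\geq-2$.
\end{proof}

\subsection{Bundles with many sections and spherical classes}

If $\mu(E)=2nx$ with $0\leq x\leq1$, then $y(E)-nx^2=y'(E)-n(1-x)^2$ by \eqref{eq:yy}. So a bundle violating the bound of Theorem \ref{thm:BN} has $\sqrt{y(E)}+\sqrt{y'(E)}>\sqrt n$. We show that a spherical class is always responsible for this.

\begin{Prop}\label{prop:spherical}
Let $E$ be semistable. Assume that $y(E),y'(E)>0$, that $y(E)y'(E)\geq4$, and that $\sqrt{y(E)}+\sqrt{y'(E)}>\sqrt n$. Then there are numbers $y\geq y(E)$, $y'\geq y'(E)$ and a vector $v=(p,D,q)$ with $v^2=-2$ and with $p$, $q$, $c=c(v)$ positive, such that
\[\big(\sqrt y+\sqrt{y'}\big)^2\leq n+\frac1{c^2},\qquad 1-\frac9{2pq}<\max\left\{\frac p{yq},\frac q{y'p}\right\}\leq1 .\]
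\end{Prop}

\begin{proof}
By Lemma \ref{lem:extremal} we may assume that $E$ is extremal, of rank $r$. Take $y=y(E)$, $y'=y'(E)$ and $\eta=\sqrt{yy'}\geq2$. The vectors of Proposition \ref{prop:dec} satisfy
\[\sum\big(\sqrt{y'}p_i+\sqrt yq_i\big)\geq r(\eta+1)\big(\sqrt y+\sqrt{y'}\big).\]
So one of them, say $v=(p,D,q)$, has $\sqrt{y'}p+\sqrt yq\geq c(\eta+1)(\sqrt y+\sqrt{y'})$. From the identity
\[(\eta+1)^2pq=\big(\sqrt{y'}p+\sqrt yq\big)^2+(yq-p)(y'p-q)\]
and \eqref{eq:hodge} we obtain
\[c^2\big(\sqrt y+\sqrt{y'}\big)^2+\frac{(yq-p)(y'p-q)}{(\eta+1)^2}\leq pq\leq nc^2+1 .\]
The first summand exceeds $nc^2$, and the second is non-negative by \eqref{eq:ratio}. This proves the first inequality. It also gives $pq>nc^2\geq D^2/2$, so $v^2=-2$.

The numbers $z=p/(yq)$ and $z'=q/(y'p)$ lie in $(0,1]$, and $zz'=\eta^{-2}$. As the second summand is less than $1$, we have $(1-z)(1-z')pq<(1+1/\eta)^2\leq9/4$. One of $z,z'$ is at most $1/2$, and the claim follows.
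\end{proof}

\subsection{Restricting bundles to the curve}

The following criterion uses the elementary modification argument from Bogomolov's restriction theorem \cite[Section 7.3]{HL}; compare also \cite{Fe22}. It only involves classes of rank at most $\rho$.

\begin{Prop}\label{prop:res}
Let $v=(\rho,D,s)$ satisfy $\rho>0$, $v^2\geq-2$ and $x=c(v)/\rho\in(0,1)$. Put
\[\ell_v(t)=\frac s\rho+n(2x-1)(t-x).\]
Assume that $s'/\rho'\leq\ell_v(t)$ for every $v'=(\rho',D',s')$ with $v'^2\geq-2$, $1\leq\rho'\leq\rho$ and $t=c(v')/\rho'\in[x-1,x]$. Then there is a vector bundle $F$ of class $v$ such that $F|_C$ is semistable of slope $2nx$ and $h^0(F|_C)\geq\rho+s$.
\end{Prop}

\begin{proof}
Consider the linear function $\psi(v')=s'-n(2x-1)c(v')-\ell_v(0)\rho'$, which vanishes on $v$. Filtering by stable sheaves, the assumption gives $\psi(B)\leq0$ for every torsion-free sheaf $B$ of rank $\rho$ whose Harder--Narasimhan slopes lie in $[x-1,x]$.

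Let $F$ be given by Theorem \ref{thm:exist}. The length of $F^{\vee\vee}/F$ is $\psi(F^{\vee\vee})\leq0$, so $F$ is locally free. Let $Q$ be a quotient bundle of $F|_C$, and let $B$ be the kernel of $F\to\iota_*Q$. Since $F(-H)\subset B\subset F$, the Harder--Narasimhan slopes of $B$ lie in $[x-1,x]$. Hence
\[\deg Q-2nx\rk Q=\psi(\iota_*Q)=-\psi(B)\geq0,\]
and $F|_C$ is semistable. Finally $0<x<1$ gives $H^0(F(-H))=H^2(F)=0$. Thus $h^0(F|_C)\geq h^0(F)\geq\rho+s$.
\end{proof}

\section{Clifford indices in all ranks}

\subsection{The case of an arbitrary K3 surface}

For $v=(\rho,D,s)$ with $\rho>0$ and $c=c(v)$, put
\[L(v)=nc-\rho-s,\qquad\bar s=s+n(\rho-2c)=n(\rho-c)-\rho-L(v),\qquad\bar v=(\rho,\rho H-D,\bar s).\]
Then $\bar v^2=v^2$ and $\Cliff(\bar v)=\Cliff(v)=2+2L(v)/\rho$. The vector $v$ is admissible if and only if $v^2\geq-2$, $0<c<\rho$ and $s,\bar s\geq\rho$. These conditions are symmetric in $v$ and $\bar v$, so in computing $\lambda_r=\lambda_r(X,H)$ we may assume that $\tau=c/\rho\leq\frac12$. By \eqref{eq:hodge}, an admissible vector satisfies
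\begin{equation}\label{eq:low}
\tfrac12\Cliff(v)\geq n\tau(1-\tau)-\frac1{\rho^2},\qquad n\tau^2\geq1-\frac1{\rho^2}.
\end{equation}
As $\rho\Cliff(v)$ is an integer, the minimum defining $\lambda_r$ exists. The vector
\[u_0=(2,H,s_0),\qquad s_0=\fl{g/2},\]
is admissible, with $u_0^2=2n-4s_0\in\{0,-2\}$ and $\Cliff(u_0)=n-s_0=\fl{n/2}$. Hence $\lambda_r\leq\fl{n/2}$ for $r\geq2$.

\begin{Prop}\label{prop:upper}
Let $v=(\rho,D,s)$ attain $\lambda_r$, with $c(v)\leq\rho/2$. Then there is a vector bundle $F$ of class $v$ such that $F|_C$ is semistable, $\mu(F|_C)\leq g-1$, $h^0(F|_C)\geq2\rho$ and $\Cliff(F|_C)\leq\lambda_r$.
\end{Prop}

\begin{proof}
It suffices to check the assumption of Proposition \ref{prop:res}. Suppose that $v'$ violates it. We have $\ell_v(x)=s/\rho\geq1$ and $\ell_v(x-1)=\bar s/\rho\geq1$, so $s'/\rho'>\ell_v(t)\geq1$. By \eqref{eq:hodge}, this forces $t\neq0$.

Let $0<t\leq x$. The function $\ell_v(t)+n(1-2t)$ is decreasing, and $nt-\ell_v(t)$ is increasing. Comparing with their values at $x$, we get
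\[\frac{\bar s'}{\rho'}>\ell_v(t)+n(1-2t)\geq\frac{\bar s}\rho\geq1,\qquad\tfrac12\Cliff(v')<nt-\ell_v(t)\leq\tfrac12\Cliff(v).\]
So $v'$ is admissible, and this contradicts the minimality of $v$. This argument used only $0<x<1$. If $t<0$, apply it to $\bar v$ and $(\rho',-D',s')$, noting that $\ell_{\bar v}(-t)=\ell_v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\leq$ in \eqref{eq:main} follows from Proposition \ref{prop:upper} and the classical bound $\Cliff(C)\leq\fl{n/2}$. Once the reverse inequality is known, the last assertion of the theorem follows from the same proposition.

Suppose that the reverse inequality fails. By Lemma \ref{lem:extremal} and \eqref{eq:yy}, there is an extremal semistable bundle $E$ of rank at most $r$ with
\[y=y(E)\geq1,\qquad y'=y'(E)\geq1,\qquad\Cliff(E)<\min\{\fl{n/2},\lambda_r\}.\]
As $\lambda_r$ is non-increasing in $r$, we may assume $\rk E=r$. By a theorem of Mercat, $\Cliff(C)\geq2$ implies $\Cliff_r(C)\geq2$ for all $r$ \cite[Proposition 3.5]{LN}. Applying this to $E$ or its Serre dual, we can write $\Cliff(E)=2\kappa+2$ with $\kappa\geq0$. Then
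\begin{equation}\label{eq:kappa}
y+y'=n-2\kappa-2>s_0\geq2 .
\end{equation}
In particular $yy'>1$. Let $v_i=(p_i,D_i,q_i)$ be the vectors of Proposition \ref{prop:dec}. By \eqref{eq:sums},
\begin{equation}\label{eq:total}
\sum L(v_i)\leq2\kappa r .
\end{equation}
Put $m_i=\min\{p_i,q_i\}$, so that $p_i\leq ym_i$ and $q_i\leq y'm_i$. Call $v_i$ \emph{small} if $m_i\leq r$, and \emph{large} otherwise.

We use two observations. First, there is no vector $u=(\rho,D,s)$ with
\begin{equation}\label{eq:forbidden}
\begin{gathered}
u^2\geq-2,\qquad1\leq\rho\leq r,\qquad c(u)>0,\qquad s\geq\rho,\\
n(\rho-c(u))\geq(\kappa+2)\rho,\qquad L(u)\leq\kappa\rho .
\end{gathered}
\end{equation}
Indeed, such a vector has $\bar s\geq\rho$, so it is admissible with $\Cliff(u)\leq\Cliff(E)<\lambda_r$. Second, for $1\leq\rho\leq m_i$ put
\[v_i[\rho]=(\rho,\,D_i,\,p_i+q_i-\rho).\]
This vector has the same $c$ and $L$ as $v_i$, and its last entry is at least $\rho$. Its square is $v_i^2+2(p_i-\rho)(q_i-\rho)\geq-2$.

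\smallskip
\textbf{Step 1.} A small vector satisfies $L(v_i)>\kappa m_i$, and hence $nc_i>(\kappa+2)m_i$.

We have $p_i+q_i\leq(1+\max\{y,y'\})m_i\leq(y+y')m_i$. If $L(v_i)\leq\kappa m_i$, then \eqref{eq:kappa} gives $nc_i\leq(n-\kappa-2)m_i$. So $v_i[m_i]$ satisfies \eqref{eq:forbidden}, which is impossible.

\smallskip
\textbf{Step 2.} There is a large vector.

Otherwise, let $M_1$ be the sum of the $m_i$ with $p_i>q_i$, and $M_2$ the sum of the remaining $m_i$. By \eqref{eq:sums},
\[yM_1+M_2\geq(1+y)r,\qquad M_1+y'M_2\geq(1+y')r .\]
If $M_1\leq r$, the first inequality gives $M_2\geq r+y(r-M_1)\geq2r-M_1$. The case $M_2\leq r$ is symmetric. So $M_1+M_2\geq2r$ in all cases, and Step 1 contradicts \eqref{eq:total}.

\smallskip
\textbf{Step 3.} There is exactly one large vector, and the sum of the $m_i$ over the small vectors is less than $r$.

Let $v_i$ be large. Applying the first observation to $v_i[r]$, we find
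\begin{equation}\label{eq:large}
n(r-c_i)\geq(\kappa+2)r\quad\Longrightarrow\quad L(v_i)>\kappa r .
\end{equation}
It follows that $nc_i>(\kappa+2)r$. This is clear if $L(v_i)>\kappa r$. Otherwise \eqref{eq:large} gives $nc_i>(n-\kappa-2)r$, and $n\geq2\kappa+4$ by \eqref{eq:kappa}.

Now $r-c_i\geq\sum_{j\neq i}c_j$. If there are two or more large vectors, then \eqref{eq:large} applies to each of them. If there is only one and the small $m_j$ add up to at least $r$, then \eqref{eq:large} applies to it by Step 1. In both cases $\sum L(v_j)>2\kappa r$, contrary to \eqref{eq:total}.

\smallskip
\textbf{Step 4.} We construct a vector satisfying \eqref{eq:forbidden}.

Let $v=(p,D,q)$ be the large vector, and $c=c(v)$. Write the sum of the small $m_i$ as $r-e$, where $1\leq e\leq r$. By \eqref{eq:sums}, \eqref{eq:total} and Step 1,
\[p\geq r+ye,\qquad q\geq r+y'e,\qquad L(v)\leq\kappa(r+e),\qquad n(r-c)\geq(\kappa+2)(r-e).\]
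So $w=v[r+e]=(r+e,D,\sigma)$ is defined. The integer $\sigma$ is at least $r-e+(y+y')e$, and \eqref{eq:kappa} gives
\[\sigma\geq r-e+s_0e+1 .\]
By \eqref{eq:hodge}, $nc^2+1\geq(r+e)\sigma\geq2e(s_0e+1)\geq ne^2+2$. Thus $e<c\leq r$. Consider
\[u=w-eu_0=(r-e,\ D-eH,\ \sigma-s_0e).\]
Its rank $\rho=r-e$ is positive, its last entry exceeds $\rho$, and $c(u)=c-e>0$. Also $n(\rho-c(u))=n(r-c)\geq(\kappa+2)\rho$. Since $L(u_0)=n-2-s_0>2\kappa$, we have $L(u)\leq\kappa\rho$. Finally $\Cliff(w)\leq2\kappa+2<n-s_0$, so
\[2\langle w,u_0\rangle=2(r+e)\big(\Cliff(w)-s_0\big)\leq(r+e)u_0^2 .\]
Therefore $u^2\geq w^2-er\,u_0^2\geq-2$. So $u$ satisfies \eqref{eq:forbidden}, and this contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mercat}]
We may assume $\Cliff(C)\geq2$. For an admissible $v$ with $\rho\geq2$ and $\tau\leq\frac12$, the inequalities \eqref{eq:low} give $\tau\geq\sqrt{3/(4n)}$, and then $\Cliff(v)\geq\sqrt{3n}-2$. Since $\min\{\fl{n/2},\lambda_1\}=\Cliff(C)$, the bound follows from Theorem \ref{main}.

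For the last claim, take $\Pic(X)=\Z D$ with $D^2=6$, and $H=mD$ with $m\geq3$. Then $n=3m^2$, and $\Cliff(C)=6m-8$ by \cite{GL}. The vector $(2,D,2)$ is admissible, of Clifford index $3m-2=\sqrt{3n}-2<6m-8$. So $\Cliff_2(C)=3m-2$.
\end{proof}

\subsection{The case where the curve generates the Picard group}

Assume $\Pic(X)=\Z H$. Then $\Cliff(C)=\fl{n/2}$ by \cite{La}, and there is no admissible vector of rank one.

\begin{proof}[Proof of Corollary \ref{cor:pell}]
Put $\gamma=2nk_0/r_0-2\leq2\sqrt n-2$. As $n\geq4$, the vector $(r_0,k_0H,r_0)$ is admissible, and its Clifford index is $\gamma$. We claim that every admissible $v=(\rho,kH,s)$ has $\Cliff(v)\geq\min\{\gamma,\fl{n/2}\}$.

Assume $\tau=k/\rho\leq\frac12$, and put $\theta=\sqrt n\,\tau$ and $\theta'=\sqrt n\,(1-\tau)\geq\theta$. Then
\[\tfrac12\Cliff(v)=\sqrt n-1+(\theta-1)(\theta'-1)+\frac{v^2}{2\rho^2}.\]
If $v^2\geq0$, then $\theta^2\geq s/\rho\geq1$, so $\Cliff(v)\geq2\sqrt n-2$. Now let $v^2=-2$, that is, $\rho s=nk^2+1$. There are three cases.

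If $\rho=2$, then $v=u_0$. If $s=\rho$, then $(\rho,k)$ solves Pell's equation, so $\tau\geq k_0/r_0$ and $\Cliff(v)=2n\tau-2\geq\gamma$. In the remaining case $\rho\geq3$ and $s>\rho$, so $\theta^2\geq1+(\rho-1)/\rho^2$. As $k$ and $\rho$ are coprime, $2k\leq\rho-1$. Hence
\[\theta'-1\geq\frac{\rho+1}{\rho-1}\,\theta-1\geq\frac{\theta+1}{\rho-1},\qquad(\theta-1)(\theta'-1)\geq\frac{\theta^2-1}{\rho-1}\geq\frac1{\rho^2},\]
and again $\Cliff(v)\geq2\sqrt n-2$. This proves the claim.

By Theorem \ref{main}, $\min_r\Cliff_r(C)=\min\{\gamma,\fl{n/2}\}$. We have $2\sqrt n-2<\fl{n/2}$ for even $n\geq6$ and for odd $n\geq11$. For $n=4,5,7,9$ the values of $\gamma$ are $2,\frac{22}9,\frac{13}4,4$, and those of $\fl{n/2}$ are $2,2,3,4$. So for $g\neq6,8$ the minimum is $\gamma$, and it is attained in rank $r_0$ by Proposition \ref{prop:upper}. It is smaller than $\Cliff(C)$ exactly when $g\notin\{5,6,8,10\}$. Taking direct sums shows that $\Cliff_r(C)\leq\Cliff_k(C)$ whenever $k$ divides $r$, and the corollary follows.
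\end{proof}

\begin{Rem}\label{rem:FL}
If $g\geq r^2\geq4$, then $\lambda_r$ is attained by $w=(r,H,\fl{g/r})$, which gives \eqref{eq:FL}. For $r=2$ this is clear. For $r=3$ it amounts to $\frac23(n-\fl{g/3})\leq\fl{n/2}$, which holds for $g\geq9$. For $r\geq4$, let $v$ be admissible of rank $2\leq\rho\leq r$ with $\frac1r<\tau\leq\frac12$. Then $\tau-\frac1r\geq\frac1{\rho r}$, and \eqref{eq:low} gives
\[\tfrac12\big(\Cliff(v)-\Cliff(w)\big)\geq\frac{(r^2-1)(r-2)}{2\rho r^2}-\frac1{\rho^2}-\frac{r-2}{r^2}>0 .\]
\end{Rem}

\subsection{A counterexample in fixed rank}

\begin{Prop}\label{prop:counter}
Let $\Pic(X)=\Z D$ with $D^2=10$, and let $C\in|mD|$ be smooth. For $m\gg0$, no bundle computing $\Cliff_3(C)$ is the restriction of a vector bundle on $X$.
\end{Prop}

\begin{proof}
Here $n=5m^2$, and $\Cliff(C)=10m-12$ by \cite{GL}. An admissible vector $(\rho,kD,s)$ has $\rho^2\leq5k^2+1$. So if $\rho\leq3$, then either $(\rho,k)=(2,1)$ or $k/\rho\geq\frac23$. In the second case, assuming $\tau\leq\frac12$, its Clifford index is at least $\frac{20}3m-O(1)$ by \eqref{eq:low}. Thus $\lambda_3=5m-3$, attained by $(2,D,3)$.

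Proposition \ref{prop:upper} gives a semistable bundle on $C$ of rank $2$ and slope $5m$ with at least $5$ sections. Its direct sum with an effective line bundle of degree $5m$ is semistable and has at least $6$ sections. Together with Theorem \ref{main}, this shows
\[5m-3\leq\Cliff_3(C)\leq5m-2 .\]

Suppose that a restricted bundle $E$ computes $\Cliff_3(C)$. Its slope is a multiple of $10m/3$, and equals $\Cliff(E)+2y(E)\geq5m-1$. So $\mu(E)\geq20m/3$, and $y'(E)\geq y(E)>5m/6$. Since $y(E)+y'(E)>n-5m$, for large $m$ we have $y(E)y'(E)>m^3$ and
\begin{equation}\label{eq:many}
\big(\sqrt{y(E)}+\sqrt{y'(E)}\big)^2>n-5m+2m^{3/2}.
\end{equation}
Let $(p,kD,q)$ be the vector given by Proposition \ref{prop:spherical}, so that $c=k/m$ and $pq=5k^2+1\geq6$. One of $p/q$ and $q/p$ exceeds $\frac14\cdot\frac{5m}6$. Hence $6k^2\geq pq>5m/24$, and $1/c^2<29m$. So the left side of \eqref{eq:many} is less than $n+29m$, a contradiction for $m\gg0$.
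\end{proof}

\section{The Brill--Noether function}

In this section $\Pic(X)=\Z H$.

\begin{proof}[Proof of Theorem \ref{thm:BN}]
The number of divisors of $nc^2+1$ is $O((nc^2)^\epsilon)$. So for $0<\epsilon<\frac12$ the measure of $\Sigma_g$ is $O(n^\epsilon\sum_cc^{2\epsilon-2})=O(g^\epsilon)$.

Let $\mu=2nx\in[0,2n]\setminus\Sigma_g$. This means that
\begin{equation}\label{eq:far}
\Big|x-\frac c\rho\Big|>\frac5{nc^2}\qquad\text{whenever }0<c<\rho\text{ and }\rho\mid nc^2+1,
\end{equation}
and that the same holds for $1-x$. The pair $(c,\rho)=(1,g)$ shows that $5/n<x<1-5/n$. In particular $nx(1-x)>2$.

\smallskip
\textbf{Step 1.} We prove $\Phi_C(\mu)\leq1+nx^2$.

Otherwise there are $\delta>0$ and semistable bundles $E_j$ of slope $2nx_j$ with $x_j\to x$ and
\[y(E_j)\geq nx_j^2+\delta,\qquad y'(E_j)\geq n(1-x_j)^2+\delta .\]
Proposition \ref{prop:spherical} applies to $E_j$ for large $j$. It gives $y$, $y'$ and a vector $(p,cH,q)$ with $pq=nc^2+1$ and $2\delta\leq1/c^2$. There are finitely many such vectors, so we may assume that this one does not depend on $j$. After passing to a subsequence, and to Serre duals if necessary, we may also assume that $z=p/(yq)$ satisfies $1-\frac9{2pq}<z\leq1$.

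Put $\xi=\sqrt{y/n}$ and $\Theta=\sqrt{1+1/(nc^2)}$, so that $0<\Theta-1<1/(2nc^2)$. The first inequality of Proposition \ref{prop:spherical} gives $\xi+(1-x_j)<\Theta$. Hence $\xi<\Theta$ and
\[0<\xi-x_j<\frac1{2nc^2}.\]
On the other hand $c/q=\xi\sqrt z/\Theta$. So $c<q$, and
\[0<\xi-\frac cq=\frac\xi\Theta\big(\Theta-\sqrt z\big)<(\Theta-1)+(1-z)<\frac5{nc^2}.\]
Thus $|x_j-c/q|<5/(nc^2)$. Letting $j\to\infty$ contradicts \eqref{eq:far}.

\smallskip
\textbf{Step 2.} Let $x'=k/r\in(0,1)$ be a reduced fraction with $|x-x'|<1/r^2$. We construct a semistable bundle $E$ of slope $2nx'$ with $y(E)\geq nx'^2$.

Take $v=(r,kH,(nk^2+1)/r)$ if $r$ divides $nk^2+1$, and $v=(r^2,krH,nk^2)$ otherwise. In both cases
\[\ell_v(t)\geq nt^2+n(x'-t)(t-x'+1).\]
It suffices to check the assumption of Proposition \ref{prop:res}. Suppose that $(\rho,cH,s)$ violates it, with $t=c/\rho\in[x'-1,x']$. Then $\rho s>nc^2$. So $\rho s=nc^2+1$, the integers $\rho$ and $c$ are coprime, and
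\[n(x'-t)(t-x'+1)<1/\rho^2 .\]
If $t$ were $x'$ or $x'-1$, then $\rho=r$ would divide $nk^2+1$. Our choice of $v$ would give $s/\rho=\ell_v(t)$, which is not a violation. So $x'-1<t<x'$, and one of the two factors $x'-t$ and $t-x'+1$ is at least $\frac12$. Replacing $c$ by $c+\rho$ if necessary, which preserves $\rho\mid nc^2+1$, we obtain
\[\frac1{r\rho}\leq\Big|x'-\frac c\rho\Big|<\frac2{n\rho^2}.\]
Therefore $r>n\rho/2$, and
\[\Big|x-\frac c\rho\Big|<\frac2{n\rho^2}+\frac4{n^2\rho^2}\leq\frac4{n\rho^2}.\]
Since $5/n<x<1-5/n$, this forces $0<c<\rho$, and it contradicts \eqref{eq:far}.

\smallskip
If $x$ is rational, apply Step 2 with $x'=x$. If $x$ is irrational, apply it to the convergents of the continued fraction of $x$, and use upper semicontinuity. In both cases $\Phi_C(\mu)\geq1+nx^2=1+\mu^2/(4n)$.
\end{proof}

\end{document}
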